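\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ALGB}{\mathrm{ALG\mbox{-}B}}
\newcommand{\cH}{\mathcal{H}}

\title{A Thinning Proof of the Black-Box Reduction for Exogenous Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Liu and Udwani showed that an online allocation algorithm for fixed inventories can be extended to exogenous replenishment at almost no cost in competitive ratio, provided initial inventories are large. Their analysis formulates, scales and rounds a linear program. We give a direct proof: follow one run of the offline policy and skip each action with small probability. The only tail estimate is one application of Markov's inequality. With initial inventories at least $c$ and at most $d$ resources per action, the loss improves from $O(\sqrt{\log(cd)/c})$ to $O(1/\sqrt c+\log(d)/c)$. A short variant proves their companion theorem for stochastic arrivals.
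\end{abstract}

\noindent\textbf{Keywords:} Online resource allocation, Replenishment, Batching, Coupling

\section{Introduction}

Guarantees for online advertising \cite{MSVV}, assortment planning \cite{GNR} and reusable resources \cite{GIU} are usually proved for a supply that is fixed at the start. Kang, Liu and Udwani \cite{KLU} transfer such guarantees to a supply that grows unpredictably. Their algorithm collects new inventory into batches and presents each completed batch to a fixed-inventory algorithm as a new resource. The work lies in showing that batching costs the offline benchmark little. This paper is about that step.

\emph{Can an offline policy be converted directly into one that uses only batched inventory?}

\subsection{Previous Work}

Batching is due to Feng, Niazadeh and Saberi \cite{FNS}, who analyze it for Inventory Balancing by a primal-dual argument. The black-box theorem is due to \cite{KLU}, and theirs is the only proof we know. It bounds the original optimum by an expected LP, compares this LP with the LP of the batched instance, and rounds the latter using Chernoff bounds. Other recent work on replenishment \cite{Chen,CSM,LJX} concerns different models.

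Our tools are standard. Random sampling followed by the removal of items that do not fit is a common way to round sparse packing programs \cite{BKNS,CVZ}, and it underlies the rounding in \cite{KLU}. Giving a policy simulated outcomes for actions that were not carried out is familiar from stochastic matching \cite{Ada}, and \cite{KLU} uses such a virtual execution for the online algorithm. LP-free analyses of particular online algorithms appear in \cite{GIU,NU}. We also use the volume argument for first-fit bin packing and Chernoff's exponential-moment method.

\subsection{Our Contributions}

We reprove the main theorem of \cite{KLU}, their Theorem~2.1 on adversarial arrivals, for the same algorithm and under the same assumptions. One short lemma replaces both linear programs, their comparison, and the two lemmas that relate them to the benchmark. It also gives a smaller loss.

\emph{Overview of the analysis technique:} We sample from a \emph{run} of the offline policy. An LP solution is feasible only in expectation, so rounding it must allow for fluctuations of the whole load. A run is feasible on every sample path. Once we condition on it, adaptivity, random consumption and returns of resources all disappear, leaving a list of numbers whose sum is at most the supply. It remains to check that deleting a few of them at random makes enough room.

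We also prove the stochastic theorem \cite[Theorem~2.2]{KLU}, with a free choice of batch size. That argument is closer to the original: it is their independent rounding, applied to the offline policy in place of an LP solution. We do not revisit their impossibility example \cite[Theorem~2.3]{KLU}.

\subsection{Outline}

Section~\ref{sec:model} gives the model and the theorems, Section~\ref{sec:alg} the algorithms, and Section~\ref{sec:analysis} the proofs. Section~\ref{sec:end} concludes.

\section{The Model}\label{sec:model}

We use the framework of \cite{KLU}, which extends that of \cite{DJSW}.

\textbf{Resources and Requests.} Resource $i\in[n]$ has initial inventory $c_i$. Requests $j=1,\dots,m$ arrive in order. Request $j$ reveals a type $z(j)$ and brings $\zeta_i(j)\ge0$ new units of each resource $i$. The \emph{supply} of $i$ at time $j$ is
\[
C_i(j)=c_i+\sum_{t\le j}\zeta_i(t).
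\]

\textbf{Actions and Outcomes.} A policy chooses one action per request. Action $k$ for request $j$ of type $z$ has a random \emph{outcome}. For each $i$, this consists of a reward $R_{ijkz}\ge0$ and the amounts $A_{ijkz}(l)\in\{0,b_{ijkz}(l)\}$ of resource $i$ held at times $l\ge j$. The numbers $b_{ijkz}(l)\in[0,1]$ are deterministic, and $A_{ijkz}(l)$ is non-increasing in $l$. The law of the outcome is known when the request arrives. Given $(j,k,z)$, the outcome is independent of earlier decisions and outcomes, of the other types, and of the replenishment. Rewards are observed after acting, and amounts held are observed as time passes.

\textbf{Feasibility.} The \emph{load} of $i$ at time $j$ is the total amount then held by earlier actions. The rest of the supply is \emph{free}. An action \emph{uses} $i$ if $b_{ijkz}(j)>0$, and may be chosen only if $b_{ijkz}(j)$ units of each such $i$ are free. Hence the load never exceeds the supply. Every action uses at most $d\ge1$ resources, and a trivial action uses none.

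\textbf{Objective and Benchmark.} The value of a policy is the minimum over $i$ of its expected total reward for $i$. For an instance $H$, let $\OPT(H)$ be the best value of a possibly randomized \emph{clairvoyant} policy, which knows all types and replenishments in advance but not the outcomes. An algorithm is $\alpha$-competitive on a family if its value is at least $\alpha\,\OPT(H)$ for every $H$ in the family.

\textbf{Arrival Processes.} In the \emph{adversarial} setting, the types and replenishments are fixed but unknown to the online algorithm. As in \cite[Section~4.1]{KLU}, random replenishment with adversarial arrivals is covered by applying the guarantee to each realization. In the \emph{stochastic} setting, the types and replenishments are mutually independent, $m$ and all distributions are known in advance, and $\zeta_i(j)\le M$ for some $M\ge1$.

\subsection{Main Results}

Let $\cH$ be a family of instances and $\cH_0$ its subfamily without replenishment. Write $\cH(c)$ and $\cH_0(c)$ for their members with all $c_i\ge c$. Let $\ALG$ be $\alpha(c)$-competitive on $\cH_0(c)$ for each $c$. We keep the standing assumptions of \cite[Section~2.2]{KLU}:
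\begin{itemize}
\item[(A1)] $\cH_0$ is closed under adding resources, so it contains the batched instances of Section~\ref{sec:batched}.
\item[(A2)] $\ALG$ never chooses a nontrivial action whose rewards are all zero.
\item[(A3)] Resources whose actions have had zero reward for all requests so far do not affect the decisions of $\ALG$.
\end{itemize}
Throughout, $c\ge3$, the batch size $B$ is any number in $[1,c]$, and
\[
\eta=\frac1B+\frac Bc .
\]

\begin{theorem}\label{thm:adv}
In the adversarial setting, there is an online algorithm $\ALGB$ whose competitive ratio on $\cH(c)$ is at least
\[
\alpha(B)\left(1-2\eta-\frac{2\ln(cd)+1}{c}\right).
\]
\end{theorem}

Take $B=\sqrt c$ and put $x=\ln(cd)/c$. The loss is at most $4/\sqrt c+3x$, which is at most $7\sqrt x$ when $x\le1$. So the ratio is at least $\alpha(\sqrt c)(1-7\sqrt x)$, a bound that is trivial for $x>1$. This is \cite[Theorem~2.1]{KLU}.

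\begin{theorem}\label{thm:sto}
In the stochastic setting, let $\delta=\sqrt{3M\ln(cd)/c}$. There is an online algorithm $\ALGB$ whose competitive ratio on $\cH(c)$ is at least
\[
\alpha(B)\left(1-\eta-2\delta-\frac2c\right).
\]
\end{theorem}

Let $\epsilon=(3M\ln(cd)/c)^{1/3}$. In the nontrivial case $\epsilon\le1$, take $B=\epsilon c$. Then $\delta\le\epsilon$ and $1/c\le1/B\le\epsilon/3$, so the ratio is at least $\alpha(\epsilon c)(1-4\epsilon)$. This is \cite[Theorem~2.2]{KLU}.

\section{The Batching Extensions}\label{sec:alg}

The constructions in this section are those of \cite{KLU}, apart from the choice of planned supply in the stochastic setting.

\subsection{Batched Instance}\label{sec:batched}

Let $H\in\cH(c)$, and let $L_i(j)\ge c_i$ be a \emph{planned supply}, non-decreasing in $j$. We divide it into \emph{copies} of resource $i$. The first copy has size $c_i$ and is released at the start. Whenever $L_i(j)$ exceeds the total size of the released copies by at least $B$, the difference is released as a new copy. Thus every copy has size at least $B$, and the total size $S_i(j)$ released by time $j$ satisfies
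\begin{equation}\label{eq:size}
L_i(j)-B< S_i(j)\le L_i(j).
\end{equation}

The \emph{batched instance} $H_B\in\cH_0(B)$ has the same requests as $H$, and its resources are all the copies, with their sizes as initial inventories. An action of $H_B$ is an action of $H$ together with a choice of one copy of each resource, to which consumption is charged. It earns the original rewards if the chosen copies have been released, and zero otherwise. The reward for a copy is the reward for its original, so the objective is unchanged.

\subsection{Adversarial Arrivals}

Take $L_i(j)=C_i(j)$. Algorithm $\ALGB$ runs $\ALG$ on $H_B$ and plays the underlying actions in $H$. By (A3), it need not know a copy before its release, so it is online. By (A2), it uses only released copies, so \eqref{eq:size} makes its actions feasible. Therefore
\begin{equation}\label{eq:alg}
\ALGB(H)=\ALG(H_B)\ge\alpha(B)\,\OPT(H_B).
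\end{equation}

\subsection{Stochastic Arrivals}

Take $L_i(j)=\max\{c_i,(1-\delta)\E C_i(j)\}$, so that $H_B$ is known in advance. Algorithm $\ALGB$ runs $\ALG$ on $H_B$ with the observed types. It plays the action chosen at time $j$ if $C_i(j)\ge L_i(j)$ for every resource $i$ that the action uses. Otherwise it plays the trivial action and gives $\ALG$ a privately sampled outcome. The real load of a resource is at most the load that $\ALG$ sees on its copies, so (A2) and \eqref{eq:size} again give feasibility.

\section{Analysis of the Extensions}\label{sec:analysis}

Both proofs use the following two observations.

\textbf{Full resources.} In $H_B$, call an original resource $i$ \emph{full} at time $j$ if each of its released copies has less than one unit free. An action of $H$ that uses no full resource can be \emph{placed}, that is, played on released copies for its original rewards. If $i$ is full, each released copy of size $s$ has load greater than $s-1\ge(1-1/B)s$. Also, $S_i(j)\ge(1-B/c)L_i(j)$ by \eqref{eq:size}. Hence\footnote{The LP for $H_B$ in \cite{KLU} pools the copies of each resource, whereas $\ALG$ sees them as separate resources. Implication \eqref{eq:full} accounts for this difference.}
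\begin{equation}\label{eq:full}
i\text{ is full at time }j\quad\Longrightarrow\quad\text{its copies have total load greater than }(1-\eta)L_i(j).
\end{equation}

\textbf{Simulation.} A policy can run another policy $\pi$ while \emph{declining} some of its actions. To decline, it plays the trivial action and samples the missing outcome privately. All outcomes, real or sampled, are shown to $\pi$ at the usual times. In both cases the outcome has its prescribed law given everything drawn before it. By induction over the requests, the simulated run has the law of a true run of $\pi$. This remains so conditionally on any independent randomness drawn in advance and hidden from $\pi$, even if that randomness is used to decide what to decline.

\subsection{Proof of Theorem \ref{thm:adv}}

By \eqref{eq:alg}, it suffices to prove the following lemma.

\begin{lemma}\label{lem:thin}
In the adversarial setting, let $p=2\eta+2\ln(cd)/c$. Then
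\[
\OPT(H_B)\ge(1-p-1/c)\,\OPT(H).
\]
\end{lemma}

\begin{proof}
We may assume $p<1$. Let $\pi$ be a clairvoyant policy for $H$. Draw independent coins $\xi_1,\dots,\xi_m$, each equal to $0$ with probability $p$ and to $1$ otherwise. Our policy for $H_B$ simulates $\pi$ on $H$. It places the $j$th action if $\xi_j=1$ and the action uses no full resource, and declines it otherwise.

Condition on the entire simulated run, which is independent of the coins. Fix $i$ and $j$, and write $C=C_i(j)\ge c$. For $t<j$, let $a_t\in[0,1]$ be the amount of $i$ that the $t$th simulated action holds at time $j$. The $a_t$ are now constants, and $\sum_{t<j}a_t\le C$ because $\pi$ is feasible. Our load on the copies of $i$ is at most $X=\sum_{t<j}\xi_ta_t$. Since $e^{-a}\le1-a/2$ on $[0,1]$,
\[
\E e^{X}=\prod_{t<j}e^{a_t}\bigl(1-p+pe^{-a_t}\bigr)
\le\prod_{t<j}e^{a_t}\Bigl(1-\frac{pa_t}{2}\Bigr)
\le e^{(1-p/2)C}.
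\]
By \eqref{eq:full} and Markov's inequality,
\[
\Prob(i\text{ is full at time }j)\le\Prob\bigl(X>(1-\eta)C\bigr)\le e^{-(p/2-\eta)C}\le\frac1{cd}.
\]
The $j$th action uses at most $d$ resources, so it is declined with probability at most $p+1/c$. Otherwise we collect its rewards. Summing over $j$ and averaging over the run, we obtain at least a $1-p-1/c$ fraction of each expected total reward of $\pi$, and hence of their minimum.
\end{proof}

\textbf{Remark.} Some dependence on $d$ is necessary in Lemma~\ref{lem:thin}. Let $c$ be an integer and $B>1$. Take $2c$ requests and one resource for each set of $c+1$ requests. Each resource starts with $c$ units and receives one more at time $1$. Accepting a request earns $1$ and permanently consumes a unit of every resource whose set contains it. Then $d\le4^c$ and $\OPT(H)=2c$. No new copy is ever released, so $\OPT(H_B)=c$.

\subsection{Proof of Theorem \ref{thm:sto}}

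Put $p=\eta+2\delta$; we may assume $p<1$. We use the Chernoff bounds \cite[Theorem~1.1]{DP}, rescaled to $[0,M]$: if $Y$ is a sum of independent variables in $[0,M]$ and has mean $\mu\ge c$, then
\begin{equation}\label{eq:chernoff}
\max\bigl\{\Prob(Y>(1+\delta)\mu),\ \Prob(Y<(1-\delta)\mu)\bigr\}\le e^{-\delta^2\mu/(3M)}\le\frac1{cd}.
\end{equation}
The sum may include any non-negative constant, since a constant can be split into small pieces.

\textbf{The algorithm.} The simulated run of $\ALG$ is independent of the replenishment. Condition on this run. The event $C_i(j)<L_i(j)$ implies $C_i(j)<(1-\delta)\E C_i(j)$, so by \eqref{eq:chernoff} and a union bound each action is declined with probability at most $1/c$. Thus
\begin{equation}\label{eq:algsto}
\ALGB(H)\ge(1-1/c)\,\ALG(H_B)\ge(1-1/c)\,\alpha(B)\,\OPT(H_B).
\end{equation}

\textbf{The benchmark.} Let $\pi$ be a clairvoyant policy for $H$. A single run of $\pi$ may favor resources whose replenishment was unusually large, so we now sample afresh at each request. On seeing type $z$ at time $j$, draw an action from the law of the $j$th action of $\pi$ given $z(j)=z$. Place or decline it as in Lemma~\ref{lem:thin}, with the present value of $p$. The triples (type, drawn action, real or sampled outcome) are independent of each other and of the coins. Each has the same law as the corresponding triple under $\pi$.

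Fix $i$ and $j$, let $\mu=\E C_i(j)$, and define $X=\sum_{t<j}\xi_ta_t$ as before, now without conditioning. Its terms are independent, and $\E X\le(1-p)\mu$ because $\pi$ is feasible. If $i$ is full at time $j$, then \eqref{eq:full} gives
\[
X>(1-\eta)(1-\delta)\mu\ge\E X+\delta\mu .
\]
The event $X>\E X+\delta\mu$ is independent of the $j$th triple. It has probability at most $1/(cd)$, by \eqref{eq:chernoff} applied to $Y=X+\mu-\E X$. So, given the $j$th triple, its action is declined with probability at most $p+1/c$. Summing rewards gives $\OPT(H_B)\ge(1-p-1/c)\OPT(H)$, and \eqref{eq:algsto} completes the proof. \hfill$\square$

\section{Conclusion and Open Problems}\label{sec:end}

Under adversarial arrivals, an offline policy fits into batched inventory once a few of its actions are dropped at random. The loss has three sources: $B/c$ for inventory that is waiting to be batched, $1/B$ for space stranded in the copies, and $\ln(cd)/c$ for making room in $d$ resources at once. The remark after Lemma~\ref{lem:thin} shows that batching can lose a constant factor when $d$ is exponential in $c$. We do not know whether a different black-box reduction can have a loss that vanishes as $c$ grows, uniformly in $d$.

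\end{document}
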